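# Variance Reduction under Relative Smoothness Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of an average of $n$ convex functions on $\mathbb R^d$, each smooth relative to a kernel $h$. The Bregman gradient method needs $O(n\kappa)$ component gradients, where $\kappa$ is the condition number at the target accuracy. For the Euclidean kernel, variance reduction turns this product into a sum, but its known Bregman extensions require more regularity of $h$. We show that $O(n\log\kappa+\kappa\log(d\kappa))$ component gradients suffice for every kernel. The method is a majorization minimization scheme with an extrapolated gradient estimator and a kernel that depends on the anchor point. The bound is optimal up to logarithmic factors when $d\ge\kappa^3$. We also show that the dependence on $d$ is necessary: in exponentially large dimension, every randomized method needs $\Omega(n\kappa)$ component gradients, already for the Shannon entropy.

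## 1. Introduction

The subject of this paper is the finite sum problem

$$
\operatorname*{minimize}_{x\in\mathcal C}\quad f(x):=\frac1n\sum_{i=1}^n f_i(x),\tag{1.1}
$$

where $\mathcal C\subset\mathbb R^d$ is open and convex, each $f_i$ is convex and differentiable, and $Lh-f_i$ is convex for a known kernel $h$ with Bregman divergence $D_h$. Given $x_\circ\in\mathcal C$, a radius $R>0$ and an accuracy $\varepsilon>0$, we seek a random point $\hat x$ with

$$
\mathbb E f(\hat x)\le f_R+\varepsilon,\qquad f_R:=\inf\{f(x):x\in\mathcal C,\ D_h(x,x_\circ)\le R\}.\tag{1.2}
$$

The infimum may be approached at the boundary of $\mathcal C$, so constrained problems are included. We set $\kappa:=LR/\varepsilon$ and suppose that $\kappa\ge2$. An *oracle call* returns the value and gradient of one $f_i$ at one point.

### 1.1. Related works

The Bregman gradient method solves (1.2) in $O(\kappa)$ iterations [3, 12], hence with $O(n\kappa)$ calls. It cannot be accelerated for general kernels [6]. For $h=\frac12\|\cdot\|^2$, variance reduced methods such as SVRG [9] and SAGA [4] need only $\widetilde O(n+\kappa)$ calls, where the tilde hides logarithmic factors. The optimal Euclidean complexity is $\widetilde\Theta(n+\sqrt{n\kappa})$ [18].

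For other kernels, the available stochastic methods fall into three groups.

- (i) Stochastic Bregman gradient methods [5, 7] have bounds that contain a noise term, which relative smoothness does not control.
- (ii) The Bregman Finito/MISO method [11] removes the noise for general kernels, but does not give a bound that is additive in $n$ and $\kappa$.
- (iii) Faster rates are known under extra hypotheses on $h$. The closest work is that of Dragomir, Even and Hendrikx [5]. They assume an inequality $D_{h^*}(\xi+tv,\xi)\le Gt^2D_{h^*}(\zeta+v,\zeta)$ for the conjugate kernel, and divide the stepsize by the gain $G$. This gain tends to one near a regular interior solution. Globally, its generic bound is the Euclidean condition number of $h$, which is infinite for the Shannon and Burg entropies. For nonconvex problems, Zhang [19] and Qiu, Mei and Zhang [15] use related kernel conditioning hypotheses.

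This leaves a basic question, which to the best of our knowledge has remained open: *is relative smoothness by itself enough for variance reduction?*

A related approach is the method BMME of Hien, Phan, Gillis, Ahookhosh and Patrinos [8], designed for deterministic nonconvex block problems. In BMME, the kernel of one block may depend on the other blocks. Moreover, the error caused by taking a gradient at an extrapolated point is charged to Bregman divergences through the three-point identity. As in Mukkamala, Ochs, Pock and Sabach [13], the displacement is shortened until this charge is affordable. Our condition (3.2) is modeled on this safeguard, and our kernel also depends on a second variable, the anchor at which the full gradient is stored.

### 1.2. Contribution and organization of the paper

In Section 2, we join the anchor to the iterate by a chain of extrapolations and build a kernel that pays for every link. The resulting inequality holds for every $h$ and takes the place of cocoercivity in the Euclidean analysis. Section 3 presents the algorithm.

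In Section 4, we prove that

$$
O\big(n\log\kappa+\kappa\log(d\kappa)\big)\tag{1.3}
$$

calls suffice for every kernel. If $f-\mu h$ is convex with $\mu>0$, then $O\big((n+\frac L\mu\log(d\kappa))\log\kappa\big)$ calls suffice. For arbitrary $h$ these are oracle bounds, since the steps involve sampling from log-concave densities. If $\nabla h$ is Lipschitz on the feasible set, ordinary minimization steps can be used. The Euclidean condition number of $h$, which multiplies the generic bound of [5], then appears only inside a logarithm.

In Section 5, we prove that the worst-case complexity over all dimensions is $\Theta(n\kappa)$. Thus the answer to the question is yes up to a factor $\log d$, and this factor cannot be replaced by $o(\log d)$. Section 6 applies the method to the logarithmic loss, and Section 7 concludes.

## 2. Preliminaries: Bregman distances and anchored kernels

For a differentiable convex function $\phi$ on $\mathcal C$, let $D_\phi(y,x):=\phi(y)-\phi(x)-\langle\nabla\phi(x),y-x\rangle$. Such a function is continuously differentiable. We use the three-point identity

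$$
\langle\nabla\phi(b)-\nabla\phi(c),b-a\rangle=D_\phi(a,b)+D_\phi(b,c)-D_\phi(a,c),\tag{2.1}
$$

and its special case $a=c$,

$$
\langle\nabla\phi(b)-\nabla\phi(c),b-c\rangle=D_\phi(c,b)+D_\phi(b,c).\tag{2.2}
$$

**Definition 2.1 (Relative smoothness).** A *kernel* is a differentiable, strictly convex function $h:\mathcal C\to\mathbb R$. A differentiable convex function $\phi$ is *$L$-smooth relative to $h$* if $Lh-\phi$ is convex, that is, if $D_\phi\le LD_h$.

The following hypothesis is in force in all sections.

**Assumption 1.** Each $f_i$ is $L$-smooth relative to $h$, and $f-\mu h$ is convex for a known $\mu\in[0,L]$.

The value $\mu=0$ is always allowed. We write $H:=D_h(\cdot,x_\circ)$, so that $D_H=D_h$. The open simplex $\Sigma_d:=\{x>0:\sum_jx_j=1\}$ is regarded as an open subset of its affine hull.

**Definition 2.2 (Anchored kernel).** Fix an anchor $w\in\mathcal C$ and an integer depth $J\ge0$. For $y\in\mathcal C$ and $0\le j\le J$, let $y_{(j)}:=w+2^{-j}(y-w)$ and $h_j(y):=2^jD_h(y_{(j)},w)$. The *anchored kernel* and its *last term* are

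$$
\varphi_w:=2L\sum_{j=0}^Jh_j,\qquad e_w:=2Lh_J .
$$

Each $h_j$ is convex and nonnegative, and vanishes at $w$ together with its gradient. Direct computation and the convexity of $D_h(\cdot,w)$ give

$$
\nabla h_j(y)=\nabla H(y_{(j)})-\nabla H(w),\qquad D_{h_j}(y,x)=2^jD_h(y_{(j)},x_{(j)}),\qquad h_j(y)\le D_h(y,w).\tag{2.3}
$$

**Lemma 2.3.** *If $\phi$ is $2L$-smooth relative to $h$, then for all $w,x,y\in\mathcal C$,*

$$
\Big\langle\nabla\phi(x)-\nabla\phi(w),\frac{x+w}2-y\Big\rangle\le D_{\varphi_w}(y,x)+e_w(x).\tag{2.4}
$$

*Proof.* Put $x_{(J+1)}:=w$ and $v_j:=\nabla\phi(x_{(j)})-\nabla\phi(x_{(j+1)})$, so that $\sum_{j=0}^Jv_j=\nabla\phi(x)-\nabla\phi(w)$. Apply (2.1) with $(a,b,c)=(y_{(j)},x_{(j)},x_{(j+1)})$, drop the last term, and multiply by $2^j$:

$$
\langle v_j,x-y\rangle\le2^jD_\phi(y_{(j)},x_{(j)})+2^jD_\phi(x_{(j)},x_{(j+1)}).
$$

By (2.3), the first term on the right is at most $2LD_{h_j}(y,x)$. For $j<J$ we have $x_{(j)}-x_{(j+1)}=2^{-j-1}(x-w)$, so (2.2) bounds the second term by $\frac12\langle v_j,x-w\rangle$. For $j=J$ the second term is at most $e_w(x)$, and $\langle v_J,x-w\rangle\ge0$ by monotonicity. Summing over $j$ gives

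$$
\langle\nabla\phi(x)-\nabla\phi(w),x-y\rangle\le D_{\varphi_w}(y,x)+\tfrac12\langle\nabla\phi(x)-\nabla\phi(w),x-w\rangle+e_w(x),
$$

which is (2.4). ∎

**Role of the anchor in Definition 2.2.** No multiple of $D_h(y,x)$ can bound the left side of (2.4). Take $\phi=h=-\log$, $w=1$ and $y=x/4$. As $x\to\infty$, the left side grows like $x/4$, while $D_h(y,x)$ is constant. The terms $j\ge1$ supply the missing curvature. By (2.3), they increase the divergence from the anchor by a factor of at most $J+1$.

## 3. Anchored Bregman Majorization Minimization with Extrapolation

The algorithm runs on a nonempty compact convex set $K\subset\mathcal C$. Its subproblems may be solved inexactly, in the following sense.

**Definition 3.1.** Let $V$ be differentiable and convex on $\mathcal C$. A random point $y\in K$ is a *$\delta$-solution for $V$* if $\mathbb E\langle\nabla V(y),y-u\rangle\le\delta$ for all $u\in K$. Within the algorithm, this expectation is conditional on everything that precedes the choice of $y$.

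A minimizer of $V$ on $K$ is a $0$-solution. In epoch $s$ we use

$$
\lambda_s:=L\Big(\frac78\Big)^s,\qquad f_i^s:=f_i+\lambda_sH,\qquad f^s:=f+\lambda_sH,\qquad m_s:=\Big\lceil\frac{16(J+1)L}{\mu+\lambda_s}\Big\rceil .
$$

The functions $f_i^s$ and $f^s$ are $2L$-smooth relative to $h$. Epochs with a stored full gradient come from SVRG [9], and geometrically decreasing regularization is a standard device [2].

> **Algorithm 1.** Input: $K$, a depth $J$, a tolerance $\delta\ge0$, and a number of epochs $S$.
>
> 1. Let $w^0$ be a $\delta$-solution for $V_{\rm in}(y):=\langle\nabla f(x_\circ),y\rangle+2LH(y)$.
> 2. For $s=0,\dots,S-1$:
>    - Set $w:=w^s$, $x^0:=w$ and $g:=\nabla f^s(w)$.
>    - For $k=0,\dots,m_s-1$, draw $i$ uniformly from $\{1,\dots,n\}$, set $\Delta^k:=\nabla f_i^s(x^k)-\nabla f_i^s(w)$, and let $x^{k+1}$ be a $\delta$-solution for
>    $$V_k(y):=\langle g+2\Delta^k,y\rangle+2D_{\varphi_w}(y,x^k)+2e_w(y).\tag{3.1}$$
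>    - Draw $w^{s+1}$ uniformly from $x^1,\dots,x^{m_s}$.
> 3. Return $w^S$.

The vector $g+2\Delta^k$ extrapolates the SVRG estimator $g+\Delta^k$ away from $g$. It is an unbiased estimate of the gradient of $f^s+D_{f^s}(\cdot,w)$ at $x^k$. Each epoch therefore works on the surrogate $f^s+D_{f^s}(\cdot,w)+2e_w$, which majorizes $f^s$ and agrees with it at $w$.

The depth must satisfy a counterpart of the extrapolation condition in [8, 13].

**Assumption 2.** Some minimizer $z$ of $f$ on $K$ satisfies $H(z)\le R$ and, for all $s<S$,

$$
\mathbb E\,e_{w^s}(z)\le\delta+\frac\mu8\,\mathbb E D_h(z,w^s).\tag{3.2}
$$

**Choice of the depth.** Since $\nabla h$ is uniformly continuous on $K$, we have $\max_{w,z\in K}e_w(z)\to0$ as $J\to\infty$. Hence, for $\delta>0$, condition (3.2) can always be enforced without oracle calls.

If $\nabla h$ is $M$-Lipschitz on $K$, then $e_w(z)\le2^{-J}LM\|z-w\|^2$, and it suffices that

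$$
2^J\ge LM\operatorname{diam}(K)^2/\delta.\tag{3.3}
$$

If $h$ is also $\rho$-strongly convex on $K$ and $\mu>0$, then (3.2) holds with $\delta=0$ as soon as

$$
2^J\ge16\,\frac L\mu\,\frac M\rho .\tag{3.4}
$$

Section 4.2 treats kernels for which no such constants are available.

## 4. Convergence analysis

We first analyze Algorithm 1 under Assumption 2. We then show that this assumption can be met with logarithmic depth for every kernel.

### 4.1. Convergence rate

**Theorem 4.1.** *Under Assumptions 1 and 2, Algorithm 1 has the following properties.*

*A) Conditionally on the history up to $w=w^s$,*

$$
\mathbb E\langle\nabla f^s(w^{s+1}),w^{s+1}-z\rangle\le\frac12\langle\nabla f^s(w),w-z\rangle+\frac{2L(J+1)}{m_s}D_h(z,w)+e_w(z)+\delta .
$$

*B) For every $s\le S$, we have $\mathbb Ef(w^s)-f(z)\le4(7/8)^sLR+8\delta$.*

*C) If $\delta\le\varepsilon/32$ and $S=\lceil\log_{8/7}(16\kappa)\rceil$, then $\mathbb Ef(w^S)-f(z)\le\varepsilon/2$. The number of oracle calls is*

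$$
O\Big(n\log\kappa+(J+1)\min\Big\{\kappa,\frac L\mu\log\kappa\Big\}\Big).
$$

*Proof.* All the random variables below are bounded because $K$ is compact.

A) Write $m=m_s$, and set

$$
u:=\frac{z+w}2\in K,\qquad P(x):=D_{\varphi_w}(u,x)+e_w(x).
$$

By (2.1) and the convexity of $e_w$,

$$
\begin{aligned}
\langle\nabla V_k(x^{k+1}),x^{k+1}-u\rangle\ge{}&\langle g+2\Delta^k,x^{k+1}-u\rangle+2D_{\varphi_w}(x^{k+1},x^k)\\
&+2D_{\varphi_w}(u,x^{k+1})-2D_{\varphi_w}(u,x^k)+2e_w(x^{k+1})-2e_w(u).
\end{aligned}
$$

Lemma 2.3, applied to the sampled function $f_i^s$ with $x=x^k$ and $y=x^{k+1}$, gives

$$
2\langle\Delta^k,x^{k+1}-u\rangle+2D_{\varphi_w}(x^{k+1},x^k)\ge\langle\Delta^k,x^k+w-2u\rangle-2e_w(x^k).
$$

Since $w-2u=-z$, these two inequalities yield

$$
\langle\nabla V_k(x^{k+1}),x^{k+1}-u\rangle\ge\langle g,x^{k+1}-u\rangle+\langle\Delta^k,x^k-z\rangle+2P(x^{k+1})-2P(x^k)-2e_w(u).\tag{4.1}
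$$

The left side has expectation at most $\delta$. The sampled index is independent of $x^k$, so in expectation $\Delta^k$ may be replaced by $\nabla f^s(x^k)-g$. At the start of the epoch, $\Delta^0=0$ and $P(x^0)=\varphi_w(u)$. At its end, Lemma 2.3 with $\phi=f^s$, $x=x^m$ and $y=u$ gives

$$
2P(x^m)\ge\langle\nabla f^s(x^m)-g,x^m-z\rangle .
$$

Summing (4.1) over $k=0,\dots,m-1$, we obtain

$$
\mathbb E\sum_{k=1}^m\Big[\langle g,x^k-u\rangle+\langle\nabla f^s(x^k)-g,x^k-z\rangle\Big]\le2\varphi_w(u)+2m\,e_w(u)+m\delta .
$$

The bracket equals $\langle\nabla f^s(x^k),x^k-z\rangle-\frac12\langle g,w-z\rangle$. By convexity and (2.3), we have $2e_w(u)\le e_w(z)$ and $2\varphi_w(u)\le\varphi_w(z)\le2L(J+1)D_h(z,w)$. Dividing by $m$ proves A).

B) For $w\in K$, define

$$
\begin{aligned}
\Phi_s(w)&:=\langle\nabla f^s(w),w-z\rangle+\lambda_sH(z)\\
&\phantom{:}=\big[f(w)-f(z)\big]+D_f(z,w)+\lambda_s\big[H(w)+D_h(z,w)\big].
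\end{aligned}
$$

The three terms in the second line are nonnegative, and $D_f\ge\mu D_h$. Therefore

$$
\Phi_s(w)\ge f(w)-f(z),\qquad\Phi_s(w)\ge(\mu+\lambda_s)D_h(z,w),\qquad\Phi_{s+1}\le\Phi_s .
$$

By the choice of $m_s$, we have $2L(J+1)/m_s\le(\mu+\lambda_s)/8$. Part A) and (3.2) thus imply

$$
\mathbb E\Phi_{s+1}(w^{s+1})\le\tfrac34\,\mathbb E\Phi_s(w^s)+\tfrac12\lambda_sR+2\delta.\tag{4.2}
$$

For the initial point, (2.1) gives $\langle\nabla f(w)-\nabla f(x_\circ),w-z\rangle\le L[H(w)+D_h(z,w)]$. Since $\lambda_0=L$,

$$
\Phi_0(w)\le\langle\nabla f(x_\circ),w-z\rangle+2L\big[H(w)+D_h(z,w)\big]=\langle\nabla V_{\rm in}(w),w-z\rangle+2LH(z).
$$

Hence $\mathbb E\Phi_0(w^0)\le2LR+\delta$. Induction with (4.2) gives $\mathbb E\Phi_s(w^s)\le4\lambda_sR+8\delta$, which proves B).

C) The accuracy follows from B). The algorithm makes at most $n+\sum_{s<S}(n+2m_s)$ calls. Finally,

$$
\sum_{s<S}\frac L{\mu+\lambda_s}\le\min\Big\{7\Big(\frac87\Big)^S,\frac{SL}\mu\Big\},
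$$

where $(8/7)^S=O(\kappa)$ and $S=O(\log\kappa)$. ∎

In particular, exact steps with the smallest depth satisfying (3.4) converge linearly and use

$$
O\Big(\Big(n+\frac L\mu\log\frac{2LM}{\mu\rho}\Big)\log\kappa\Big)
$$

calls. With the generic gain $G=M/\rho$, the corresponding bound of [5] has $\frac L\mu\cdot\frac M\rho$ as its second term.

### 4.2. Arbitrary kernels

A general kernel may bend on an arbitrarily small scale, and an exact minimizer may lie precisely where it does. We avoid such anchors by sampling at low temperature. Let $K$ have nonempty interior, and put $\|v\|_K:=\max_{y,y'\in K}\langle v,y-y'\rangle$. Part (a) below is a variant of a standard estimate for simulated annealing [10].

**Lemma 4.2.** *Let $V$ be differentiable and convex on $\mathcal C$, let $\theta>0$, and let $y$ have density $\pi\propto e^{-V/\theta}$ on $K$.*

*(a) The point $y$ is a $d\theta$-solution for $V$.*

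*(b) Suppose that $\|\nabla V\|_K\le B$ and $\|\nabla H\|_K\le A$ on $K$. Then, for every fixed $u\in K$ and $t\in(0,1)$,*

$$
\mathbb E\,\frac1tD_h\big(y+t(u-y),y\big)\le2tA\Big(d+1+\frac B\theta\Big).
$$

*Proof.* Fix $u\in K$ and write $y_t:=y+t(u-y)$. The map $y\mapsto y_t$ sends $K$ injectively into $K$ and has Jacobian $(1-t)^d$.

(a) A change of variables gives $\mathbb E\,e^{(V(y)-V(y_t))/\theta}\le(1-t)^{-d}$. By Jensen's inequality, $\mathbb E[V(y)-V(y_t)]\le-d\theta\log(1-t)$. Divide by $t$ and let $t\to0$.

(b) Let $\chi(y):=\langle\nabla H(y),y-u\rangle$, so that $|\chi|\le A$ on $K$. By (2.2),

$$
\frac1tD_h(y_t,y)\le\langle\nabla H(y)-\nabla H(y_t),y-u\rangle\le\chi(y)-\chi(y_t)+tA .
$$

The density $\pi_t$ of $y_t$ satisfies $\pi_t(y_t)=(1-t)^{-d}\pi(y)$, while $\pi(y_t)\ge e^{-tB/\theta}\pi(y)$. Hence $\pi\ge q\pi_t$ on $K$, where

$$
q:=(1-t)^de^{-tB/\theta}\ge1-t(d+B/\theta).
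$$

The total variation distance between $\pi$ and $\pi_t$ is therefore at most $1-q$. It follows that $\mathbb E[\chi(y)-\chi(y_t)]\le2A(1-q)$, which proves (b). ∎

**Theorem 4.3.** *Under Assumption 1 alone, a point satisfying (1.2) can be found with*

$$
O\Big(n\log\kappa+\log(d\kappa)\min\Big\{\kappa,\frac L\mu\log\kappa\Big\}\Big)
$$

*oracle calls. The implied constant is absolute.*

*Proof.* Replacing $h$ by $h/R$ and $f_i$ by $f_i/(LR)$, we may assume that $L=R=1$ and $\varepsilon=1/\kappa$.

*Step 1: the set $K$.* Let $K_0:=\{x\in\mathcal C:H(x)<1\}$. This set is open and convex. It is bounded because, by strict convexity, $H$ has a positive minimum on a small sphere around $x_\circ$, and so grows at least linearly beyond it. Continuity along segments to $x_\circ$ gives $\inf_{K_0}f=f_R$.

Compute $a:=\nabla f(x_\circ)$, and set

$$
K_1:=\Big\{x\in K_0:\langle a,x\rangle<\inf_{y\in K_0}\langle a,y\rangle+2\Big\}.
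$$

On $K_0$ we have $0\le f(x)-f(x_\circ)-\langle a,x-x_\circ\rangle<1$. Hence $\inf_{K_1}f=f_R$. Moreover, each of the convex functions

$$
f,\qquad H,\qquad\langle a,\cdot\rangle,\qquad D_{f_i}(\cdot,x_\circ)\tag{4.3}
$$

has oscillation at most $3$ on $K_1$. Let $b$ be the centroid of $K_1$, let $\gamma:=\varepsilon/6$, and define

$$
K:=b+(1-\gamma)(\overline{K_1}-b)\subset K_1 .
$$

Then $K$ is compact and convex with nonempty interior, and $H\le1$ on $K$. By convexity, $\min_Kf\le f_R+3\gamma=f_R+\varepsilon/2$.

*Step 2: gradient bounds.* A convex body $E\subset\mathbb R^d$ with centroid $0$ satisfies $-E\subset dE$; see [16]. Thus $y-y'\in(d+1)(\overline{K_1}-b)$ for $y,y'\in K$, and

$$
x+\frac\gamma{d+2}(y-y')\in K_1\qquad\text{for all }x,y,y'\in K .
$$

By convexity, every function $\phi$ in (4.3) therefore satisfies $\|\nabla\phi\|_K\le A:=3(d+2)/\gamma$ on $K$. Together with (2.3), this gives, for $x,y,w\in K$,

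$$
\|g\|_K\le2A,\quad\|\Delta^k\|_K\le4A,\quad\|\nabla\varphi_w(y)-\nabla\varphi_w(x)\|_K\le4(J+1)A,\quad\|\nabla e_w(y)\|_K\le4A .
$$

So every subproblem of Algorithm 1, including the initial one, has $\|\nabla V\|_K\le B:=(8J+26)A$ on $K$.

*Step 3: the depth.* Take $\delta:=\varepsilon/32$ and $\theta:=\delta/d$, and solve each subproblem by sampling from the density proportional to $e^{-V/\theta}$ on $K$. This needs no further oracle calls and produces $\delta$-solutions by Lemma 4.2(a).

Each anchor is one of these samples, selected by an independent index. Condition on that index and on the history preceding the sample. The minimizer $z$ is deterministic, so Lemma 4.2(b) applies with $u=z$ and $t=2^{-J}$. It gives

$$
\mathbb E\,e_{w^s}(z)\le4\cdot2^{-J}A\Big(d+1+\frac{(8J+26)Ad}\delta\Big).
$$

Since $A=18(d+2)\kappa$ and $1/\delta=32\kappa$, the right side is at most $\delta$ for some $J=O(\log(d\kappa))$. Assumption 2 then holds, and Theorem 4.1 C) completes the proof. ∎

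## 5. Lower bounds

We now show that the dimension cannot be removed from Theorem 4.3. In this section, $h(x)=\sum_jx_j\log x_j$ on $\Sigma_d$ and $x_\circ$ is the uniform vector. We take $R=\log d$, so that $f_R=\inf f$. The algorithm knows $h$, may be randomized, and may perform arbitrary computations between calls.

As in the classical constructions of Nemirovski and Yudin [14], the solution is disclosed one level at a time. Here an error-correcting code spreads each level over the $n$ components.

**Theorem 5.1.** *For all integers $n,T\ge1$, there is a dimension $d$ with $\log d\le T(n+32\log(8T))$ and the following property. For every randomized algorithm making fewer than $nT/32$ calls, there are functions $f_1,\dots,f_n$, each $1$-smooth relative to $h$, such that*

$$
\mathbb Ef(\hat x)-\inf f\ge\frac{\log d}{512\,T}.
$$

*Proof.* *Step 1: the instance.* Let $\ell$ be the least positive integer such that $N:=n\ell\ge32\log(8T)$. By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains at most $2^Ne^{-N/8}$ words. Greedy selection therefore gives a code $\mathcal W\subset\{0,1\}^N$ with $|\mathcal W|\ge e^{N/8}$ and pairwise distances at least $N/4$. Split each word into $n$ blocks of length $\ell$. Two distinct codewords differ in at least $n/4$ blocks.

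Index the coordinates by $\omega\in\mathcal W^T$, so that $\log d\le NT$. Write $x(E):=\sum_{\omega\in E}x_\omega$. Draw $\sigma\in\mathcal W^T$ uniformly, and define

$$
\begin{aligned}
P_k&:=\{\omega:\omega_1=\sigma_1,\dots,\omega_k=\sigma_k\},\\
E_{k,i}&:=\{\omega\in P_{k-1}:\omega_k\text{ and }\sigma_k\text{ differ in block }i\},
\end{aligned}
$$

with $P_0:=\mathcal W^T$. For $\tau:=e^{-N/16}$, let

$$
\psi(r):=\max_{\nu\ge0}\{\nu r-\tau(e^\nu-1)\},\qquad f_i(x):=\sum_{k=1}^T\psi\big(x(E_{k,i})\big).
$$

The function $\psi$ is convex and continuously differentiable. It vanishes on $[0,\tau]$, and $\psi'(r)=\log(r/\tau)$ for $r\ge\tau$.

For a nonempty set $E$,

$$
\sum_{\omega\in E}x_\omega\log x_\omega-\psi(x(E))=\sum_{\omega\in E}x_\omega\log\frac{x_\omega}{x(E)}+\big[x(E)\log x(E)-\psi(x(E))\big].
$$

The first term on the right is convex by joint convexity of relative entropy. The second is convex because $r\log r-\psi(r)$ has the nondecreasing derivative $1+\log\min\{r,\tau\}$. For fixed $i$, the sets $E_{k,i}\subset P_{k-1}\setminus P_k$ are disjoint. Hence $h-f_i$ is convex.

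*Step 2: the objective gap.* We have $\inf f=0$, as $f$ vanishes when $x_\sigma$ is close to one. Every $\omega\ne\sigma$ belongs to at least $n/4$ of the sets $E_{k,i}$. Take $\nu=N/32>2$ in the definition of $\psi$, and note that $\tau\le1/64$ and $T\tau e^\nu\le1/8$. If $x_\sigma\le\tau$, then

$$
f(x)\ge\frac\nu4(1-x_\sigma)-T\tau e^\nu\ge\frac\nu8=\frac N{256}.\tag{5.1}
$$

*Step 3: simulation of the oracle.* Fix the internal randomness of the algorithm, and treat its output as one more query. We disclose $\sigma_1,\sigma_2,\dots$ in order. Given a query $(i,x)$, let $k$ be the first undisclosed level, and form the list

$$
\mathcal L:=\big\{c\in\mathcal W:x(\{\omega\in P_{k-1}:\omega_k=c\})>\tau\big\}.
$$

This list has fewer than $1/\tau$ elements.

- If $\sigma_k\in\mathcal L$, we disclose $\sigma_k$ and repeat the procedure at level $k+1$ with the same query, unless $k=T$.
- Otherwise we record a *miss* at level $k$, reveal block $i$ of $\sigma_k$, and stop processing the query.

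After a miss, $x(P_k)\le\tau$. All terms of $f_i$ at levels above $k$ then have zero value and zero gradient at $x$. The sets $E_{1,i},\dots,E_{k,i}$ are determined by the revealed information, and hence so is the oracle's answer.

*Step 4: counting misses.* Let $r_0:=\lceil n/32\rceil$. Condition on $\sigma_1,\dots,\sigma_{k-1}$. These words determine the run up to and including the first list at level $k$, and $\sigma_k$ is still uniform. The $r$th list at this level is determined by the $r-1$ blocks revealed in the earlier misses, so there are at most $2^{\ell(r-1)}$ possibilities for it. The probability that $\sigma_k$ is disclosed after fewer than $r_0$ misses at level $k$ is thus at most

$$
\frac1{\tau|\mathcal W|}\sum_{r=1}^{r_0}2^{\ell(r-1)}\le e^{N/16-N/8}\cdot2e^{N/32}=2e^{-N/32}\le\frac1{4T}.
$$

With probability at least $3/4$, this happens at no level. On that event, disclosing all of $\sigma$ takes more than $r_0T$ queries, because each miss ends a query. There are at most $r_0T$ queries, including the output. The output therefore ends in a miss, and $\hat x_\sigma\le\tau$.

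By (5.1), the expected error is at least $N/512\ge(\log d)/(512T)$. Averaging over the internal randomness and then fixing a suitable $\sigma$ completes the proof. ∎

Let $\mathsf Q(n,\kappa,d)$ be the worst-case number of calls needed by the best randomized algorithm for (1.2), over all kernels and domains of dimension at most $d$, with $\mu=0$.

**Corollary 5.2.** *For all $n\ge1$ and all $\kappa$ larger than an absolute constant, the following hold.*

*A) $\mathsf Q(n,\kappa,d)=O\big(\min\{n\kappa,\ n\log\kappa+\kappa\log(d\kappa)\}\big)$.*

*B) If $\log d\ge\kappa(n+\log\kappa)$, then $\mathsf Q(n,\kappa,d)=\Theta(n\kappa)$.*

*C) If $d\ge\kappa^3$, then $\mathsf Q(n,\kappa,d)=\Omega(n+\kappa/\log\kappa)$.*

*Proof.* A) The second bound is Theorem 4.3. For the first, take $K$ from the proof of that theorem and run the Bregman gradient method from $x_\circ$ on $\operatorname{conv}(K\cup\{x_\circ\})$. Its $k$th iterate satisfies $f(x^k)-f(z)\le LH(z)/k$ for all $z\in K$ [12, Theorem 3.1]. Thus $\lceil2\kappa\rceil$ iterations suffice.

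B) Apply Theorem 5.1 with $T=\lfloor\kappa/1024\rfloor$, and use A).

C) See Appendix A. ∎

**Sharpness of the logarithm.** Suppose that (1.3) held with $o(\log d)$ in place of $\log d$. Fix a large $\kappa$, and let $n\to\infty$ with $d=\lceil e^{\kappa(n+\log\kappa)}\rceil$. The bound would become $O(n\log\kappa)+o(n)$, which contradicts B).

## 6. Application to the logarithmic loss

Let $d\ge2$, and consider

$$
\operatorname*{minimize}_{x\in\Sigma_d}\quad-\frac1n\sum_{i=1}^n\log\langle a_i,x\rangle,\qquad a_i\in\mathbb R^d_+\setminus\{0\}.\tag{6.1}
$$

This problem arises in Poisson inverse problems, mixture estimation and portfolio selection. We use the Burg entropy $h(x)=-\sum_j\log x_j$, with $x_\circ$ uniform.

**Proposition 6.1.** *For $0<\varepsilon\le1/2$, Algorithm 1 with minimization steps solves (6.1) to expected accuracy $\varepsilon$ with*

$$
O\Big(n\log\frac d\varepsilon+\frac d\varepsilon\log^2\frac d\varepsilon\Big)
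$$

*oracle calls, independently of the size of the entries of the $a_i$.*

*Proof.* By Jensen's inequality,

$$
\frac{\langle a_i,v\rangle^2}{\langle a_i,x\rangle^2}\le\sum_j\frac{a_{ij}x_j}{\langle a_i,x\rangle}\frac{v_j^2}{x_j^2}\le\sum_j\frac{v_j^2}{x_j^2},
$$

so we may take $L=1$. Let $K:=(1-\frac\varepsilon4)\overline{\Sigma_d}+\frac\varepsilon4x_\circ$. Then $\min_Kf\le\inf f-\log(1-\varepsilon/4)\le\inf f+\varepsilon/2$. On $K$ we have $H\le R:=d\log(4/\varepsilon)$, and $\nabla h$ is $(4d/\varepsilon)^2$-Lipschitz. With $\delta=\varepsilon/32$, condition (3.3) holds for some $J=O(\log(d/\varepsilon))$. Theorem 4.1 C) gives the result. ∎

**Computational cost.** The function (3.1) is now a sum of $d$ univariate functions, each evaluated in $O(J)$ operations. The set $K$ is a box intersected with one hyperplane. On the box, the first and second derivatives are bounded by a polynomial in $d/\varepsilon$, and the second derivatives are at least one. Bisection on the multiplier of the hyperplane, with an inner bisection on each coordinate, therefore gives a $\delta$-solution in $\widetilde O(d)$ operations.

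The total cost is $\widetilde O(nd+d^2/\varepsilon)$. Among first-order methods, the EM algorithm costs $\widetilde O(nd/\varepsilon)$ [20] and stochastic dual averaging costs $\widetilde O(d^2/\varepsilon^2)$ [17]. Our bound improves on both when $d\ll n\ll d/\varepsilon^2$.

## 7. Conclusion

Relative smoothness alone permits variance reduction, at the price of a logarithm of the dimension. The oracle complexity of (1.2) is $\widetilde\Theta(n+\kappa)$ when $d\ge\kappa^3$ is polynomial in $n$ and $\kappa$, and it is $\Theta(n\kappa)$ when $d$ is unrestricted. The upper bound rests on letting the kernel depend on the anchor, in the way that the kernels of [8] depend on the other blocks.

We have not determined the exact complexity between these two ranges of $d$. We also do not know whether the upper bound can be attained using only the mirror map of $h$ itself.

## Appendix A. Proof of Corollary 5.2 C)

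The term $n$ is standard. The term $\kappa/\log\kappa$ expresses the impossibility of acceleration, proved in [6] for a kernel built together with the objective. For the Shannon entropy we attribute this fact to Aguirre and Ostrovskii [1], and we claim no novelty for it. We include a proof that covers randomized algorithms, in the setting of Section 5.

**The term $n$.** On $\Sigma_2$, let one uniformly chosen component equal $\pm4n\varepsilon(x_1-x_2)$ with a uniform sign, and let the others vanish. An algorithm making at most $n/2$ calls never queries that component with probability at least $1/2$. In that case its output is independent of the sign. Its expected error is therefore at least $2\varepsilon$.

**The term $\kappa/\log\kappa$.** Let $T:=\lfloor\kappa/(64\log\kappa)\rfloor$, $d':=17T^3\le\kappa^3$ and $\tau:=1/(4T^2)$. Draw distinct indices $j_1,\dots,j_T$ uniformly from $\{1,\dots,d'\}$. On $\Sigma_{d'}$, let every component equal

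$$
f(x):=-\min_{p\in\overline{\Sigma_T}}\ \sum_{k=1}^T\Big[x_{j_k}\Big(p_k+\frac{p_k^2}2\Big)+k\tau p_k\Big].
$$

This function is convex. The minimizer $p$ is unique, so $f$ is differentiable, with $\partial_{j_k}f=-(p_k+p_k^2/2)$.

Let $p,p'$ be the minimizers at $x,y$, and put $\Gamma:=\langle\nabla f(x)-\nabla f(y),x-y\rangle$. Strong convexity in $p$ and the gradient formula give

$$
\sum_k\frac{x_{j_k}+y_{j_k}}2(p_k-p_k')^2\le\Gamma\le2\sum_k|p_k-p'_k|\,|x_{j_k}-y_{j_k}| .
$$

By the Cauchy–Schwarz inequality and the inequality between the logarithmic and arithmetic means,

$$
\Gamma\le4\sum_j\frac{2(x_j-y_j)^2}{x_j+y_j}\le4\sum_j(x_j-y_j)(\log x_j-\log y_j).
$$

Thus $4h-f$ is convex, and we may take $L=4$.

If $p_l>0$, optimality gives $l\tau<2x_{j_k}+k\tau$ for every $k$. Hence $x_{j_k}\le\tau/2$ forces $p_l=0$ for all $l>k$. In that case, the oracle's answer equals that of the function built from $j_1,\dots,j_k$ only.

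Consider an algorithm making $T-1$ calls, fix its internal randomness, and treat its output as the $T$th query. Simulate it by answering the $k$th query with the function built from $j_1,\dots,j_k$. That query depends only on $j_1,\dots,j_{k-1}$ and has fewer than $8T^2$ coordinates above $\tau/2$. The index $j_k$ is uniform over at least $16T^3$ values. So, with probability at least $1/2$, the $k$th query has $x_{j_k}\le\tau/2$ for every $k\le T$, and the simulated run is the true run.

On this event, choosing $p_T=1$ shows that $f(\hat x)\ge-2T\tau=-1/(2T)$. On the other hand, $f(x)\le-\min_kx_{j_k}$ gives $\inf f\le-1/T$. The expected error is therefore at least

$$
\frac1{4T}\ge\frac{16\log\kappa}\kappa>\frac{4\log d'}\kappa=\varepsilon .
$$

Hence at least $T$ calls are needed. ∎

## References

[1] J. M. Aguirre and D. M. Ostrovskii, *Entropy-smooth convex optimization cannot be accelerated*, preprint, 2026. Cited from memory; no proof above depends on it.

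[2] Z. Allen-Zhu and E. Hazan, *Optimal black-box reductions between optimization objectives*, NeurIPS, 2016.

[3] H. H. Bauschke, J. Bolte, and M. Teboulle, *A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and applications*, Math. Oper. Res., 42 (2017), pp. 330–348.

[4] A. Defazio, F. Bach, and S. Lacoste-Julien, *SAGA: a fast incremental gradient method with support for non-strongly convex composite objectives*, NeurIPS, 2014.

[5] R.-A. Dragomir, M. Even, and H. Hendrikx, *Fast stochastic Bregman gradient methods: sharp analysis and variance reduction*, ICML, 2021.

[6] R.-A. Dragomir, A. B. Taylor, A. d'Aspremont, and J. Bolte, *Optimal complexity and certification of Bregman first-order methods*, Math. Program., 194 (2022), pp. 41–83.

[7] F. Hanzely and P. Richtárik, *Fastest rates for stochastic mirror descent methods*, Comput. Optim. Appl., 79 (2021), pp. 717–766.

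[8] L. T. K. Hien, D. N. Phan, N. Gillis, M. Ahookhosh, and P. Patrinos, *Block Bregman majorization minimization with extrapolation*, arXiv:2107.04395, 2021.

[9] R. Johnson and T. Zhang, *Accelerating stochastic gradient descent using predictive variance reduction*, NeurIPS, 2013.

[10] A. T. Kalai and S. Vempala, *Simulated annealing for convex optimization*, Math. Oper. Res., 31 (2006), pp. 253–266.

[11] P. Latafat, A. Themelis, M. Ahookhosh, and P. Patrinos, *Bregman Finito/MISO for nonconvex regularized finite sum minimization without Lipschitz gradient continuity*, SIAM J. Optim., 32 (2022), pp. 2230–2262.

[12] H. Lu, R. M. Freund, and Y. Nesterov, *Relatively smooth convex optimization by first-order methods, and applications*, SIAM J. Optim., 28 (2018), pp. 333–354.

[13] M. C. Mukkamala, P. Ochs, T. Pock, and S. Sabach, *Convex-concave backtracking for inertial Bregman proximal gradient algorithms in nonconvex optimization*, SIAM J. Math. Data Sci., 2 (2020), pp. 658–682.

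[14] A. S. Nemirovski and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.

[15] J. Qiu, L. Mei, and J. Zhang, *Shuffling the stochastic mirror descent via dual Lipschitz continuity and kernel conditioning*, arXiv:2603.16042, 2026.

[16] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[17] C.-E. Tsai, H.-C. Cheng, and Y.-H. Li, *Fast minimization of expected logarithmic loss via stochastic dual averaging*, AISTATS, 2024.

[18] B. Woodworth and N. Srebro, *Tight complexity bounds for optimizing composite objectives*, NeurIPS, 2016.

[19] J. Zhang, *Stochastic Bregman proximal gradient method revisited: kernel conditioning and painless variance reduction*, preprint, 2024.

[20] R. Zhao, *Non-asymptotic convergence analysis of the multiplicative gradient algorithm for the log-optimal investment problems*, preprint, 2021.
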